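\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title{Seeds of projective toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The underlying sphere of a toric manifold is an iterated wedge of a \emph{seed}, that is, of a sphere which is not a wedge. Choi and Park proved that a seed of Picard number $\ell\ge 3$ with a characteristic map has at most $2^\ell-1$ vertices. Choi and Jang showed that this is sharp, and asked for the sharp bound when the seed supports a toric manifold.

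We prove that for projective toric manifolds the bound drops by a constant factor: for $\ell\ge4$, the seed has at most $\frac{31}{32}\,2^\ell-1$ vertices. If the manifold admits a fibration, we obtain the sharp bound, which is $\frac34\,2^\ell-1$. In contrast, non-projective toric manifolds give seeds with $\frac{13}{16}\,2^\ell-1$ vertices.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A \emph{toric manifold} is a smooth complete toric variety. It is encoded by a complete non-singular fan, and hence by a simplicial sphere $K$ together with a \emph{characteristic map}, which assigns to each vertex the primitive generator of its ray. We then say that $K$ \emph{supports} the toric manifold. If $K$ has dimension $n-1$ and $m$ vertices, the manifold has Picard number $\ell=m-n$, and $\ell$ is also called the \emph{Picard number} of $K$. Toric manifolds have been classified for $\ell=2$ by Kleinschmidt \cite{K}, for $\ell=3$ by Batyrev \cite{Ba}, and for $\ell=4$ by Choi, Jang and Vall\'ee \cite{CJV24,CJV25}.

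The last of these classifications follows a program of Choi and Park \cite{CP16,CP17}. The \emph{wedge} of $K$ at a vertex $v$ is obtained by replacing $v$ with two vertices $v_1,v_2$ in every minimal non-face. This does not change the Picard number. A sphere which is not a wedge is a \emph{seed}, and the toric manifolds over an iterated wedge can be recovered from those over its seed. Only finitely many seeds have to be examined for each $\ell$, because a seed of Picard number $\ell\ge3$ which admits a characteristic map satisfies
\begin{equation}\label{eq:CP}
    m\le 2^\ell-1
\end{equation}
by \cite[Theorem~2.5]{CP17}. Choi and Jang \cite{CJ} proved that \eqref{eq:CP} is sharp for all $\ell\ge3$, even for polytopal seeds. However, a characteristic map need not come from a fan, and they raised the following problem.

\begin{problem}[{\cite[Problem~1.1]{CJ}}]\label{prob:CJ}
Determine the largest number of vertices of a seed of Picard number $\ell$ which supports a toric manifold.
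\end{problem}

The classifications above answer it for $\ell\le4$. For $\ell\ge5$, to our knowledge, no bound better than \eqref{eq:CP} was known, even for projective toric manifolds. There are two obstacles.
\begin{enumerate}
    \item The proof of \eqref{eq:CP} uses only that the Gale vectors of a non-suspended seed are distinct and non-zero modulo $2$. But the Gale vectors of a tower of projective bundles can represent all $2^\ell-1$ non-zero classes. So the seed condition has to be used a second time.
    \item There is no evident induction on $\ell$. Links in a seed need not be seeds, and there are projective toric manifolds of large Picard number with no fibration \cite{FS}. Here a \emph{fibration} of $X$ is a surjective morphism onto a projective variety $Y$ with $0<\dim Y<\dim X$.
\end{enumerate}

In this paper we improve \eqref{eq:CP} for all projective toric manifolds. Let $K$ be a seed of Picard number $\ell\ge4$ supporting a projective toric manifold $X$. Our main result, Theorem~\ref{thm:main}, states that
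\begin{equation}\label{eq:main}
    m\le \tfrac{31}{32}\,2^\ell-1.
\end{equation}
Thus \eqref{eq:CP} is not even asymptotically sharp in this class. If $X$ admits a fibration, Theorem~\ref{thm:fibration} gives
\begin{equation}\label{eq:fib}
    m\le \tfrac34\,2^\ell-1,
\end{equation}
and this is attained for every $\ell\ge4$. This solves Problem~\ref{prob:CJ} for projective toric manifolds with a fibration, which include all iterated equivariant blow-ups of towers of projective bundles.

Both proofs start from a primitive collection with sum zero, whose existence is due to Batyrev. For \eqref{eq:main}, we show that if almost all classes modulo $2$ occur, then this collection and a second one each fill most of a lattice cube. We then show that the coordinates of the two cubes are incompatible.

We do not solve Problem~\ref{prob:CJ} in full. For projective toric manifolds the best constant lies between $3/4$ and $31/32$. Without projectivity we do not improve \eqref{eq:CP}, but Section~\ref{sec:examples} shows that \eqref{eq:fib} cannot be the general answer: for every $\ell\ge4$ there is a seed with $\frac{13}{16}2^\ell-1$ vertices which supports a non-projective toric manifold.

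\section{Seeds and Gale vectors}\label{sec:gale}
Let $X$ be a toric manifold with fan $\Sigma$, underlying sphere $K$ on $[m]=\{1,\dots,m\}$, and characteristic map $\lambda\colon[m]\to\Z^n$. Put $\Lambda=\Pic(X)\cong\Z^\ell$. The class $\phi(i)\in\Lambda$ of the $i$th invariant prime divisor is the $i$th \emph{Gale vector}. The dual lattice $\Lambda^*$ is the lattice of linear relations among the $\lambda(i)$, where $r\in\Lambda^*$ corresponds to $\sum_i r(\phi(i))\lambda(i)=0$. We call the complement of a facet of $K$ a \emph{cofacet}. We use the following standard facts; see \cite[Chapters~6, 14 and~15]{CLS}.
\begin{enumerate}[(F1)]
    \item For every cofacet $T$, the vectors $\phi(i)$, $i\in T$, form a $\Z$-basis of $\Lambda$.
    \item A class in $\Lambda_\R$ is nef (respectively, ample) if and only if it lies in $\cone\phi(T)$ (respectively, in its interior) for every cofacet $T$. It is big if and only if it lies in the interior of $\cone\phi([m])$.
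    \item If $\omega$ is ample, then $\Sigma$ is the normal fan of the polytope $\{x\in\R^m_{\ge0}\mid\sum_i x_i\phi(i)=\omega\}$. In particular, $\omega\in\cone\phi(F)$ if and only if $F$ contains a cofacet.
\end{enumerate}

\begin{definition}
Two distinct vertices of $K$ are \emph{twins} if no cofacet contains both.
\end{definition}

By \cite[Lemma~2.3]{CP17} (see also \cite[Section~2]{CJ}), two vertices are twins if and only if they are the two new vertices of a wedge or of a suspension. In particular, twins belong to the same minimal non-faces, and $K$ has no twins if and only if it is a seed which is not a suspension.

\begin{lemma}\label{lem:notwins}
If $K$ is a seed with $\ell\ge4$ and $m\ge\frac34 2^\ell$, then $K$ has no twins, and its Gale vectors are non-zero and pairwise distinct modulo $2\Lambda$.
\end{lemma}
\begin{proof}
If $K$ has twins, then it is the suspension of a seed $K'$ with $m-2$ vertices and Picard number $\ell-1\ge3$. Being the link of a vertex, $K'$ admits a characteristic map. So \eqref{eq:CP} gives $m\le2^{\ell-1}+1<\frac34 2^\ell$, a contradiction. Hence any two vertices lie in a common cofacet, and the last assertion follows from (F1).
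\end{proof}

We shall also need configurations derived from the Gale vectors, so we isolate the properties to be used.

\begin{definition}
Let $\Lambda$ be a lattice of positive rank, $S\subset\Lambda$ a finite set, and $\omega\in\Lambda_\R$. A subset $F\subseteq S$ is \emph{feasible} if $\omega\in\cone F$. The \emph{degree} of $r\in\Lambda^*$ is $\deg r=r(\omega)$. The triple $(\Lambda,S,\omega)$ is a \emph{Gale system} if
\begin{enumerate}[(G1)]
    \item some element of $\Lambda^*$ is positive on $S$;
    \item $\deg r\ne0$ for every non-zero $r\in\Lambda^*$;
    \item $S$ is feasible, and every minimal feasible set is a $\Z$-basis of $\Lambda$.
\end{enumerate}
\end{definition}

Suppose that $X$ is projective and $K$ has no twins. We identify the vertices of $K$ with their Gale vectors, and let $S$ be the set of these. For a generic ample class $\omega$, the triple $(\Lambda,S,\omega)$ is a Gale system: (G1) holds since $\Sigma$ is complete, and the minimal feasible sets are the cofacets by (F3). We call it a \emph{Gale system of $X$}.

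\section{Minimal relations and fibrations}\label{sec:minimal}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:fibration}
Let $K$ be a seed with $m$ vertices and Picard number $\ell\ge4$. If $K$ supports a projective toric manifold which admits a fibration, then $m\le\frac34 2^\ell-1$. This bound is attained for every $\ell\ge4$.
\end{theorem}

We first prepare a tool which is used throughout the paper. Let $(\Lambda,S,\omega)$ be a Gale system and $F\subseteq S$ a feasible set. Then $\omega$ is a positive combination of a $\Z$-basis contained in $F$. Hence the non-zero elements of $\Lambda^*$ which are non-negative on $F$ have positive degree, and only finitely many of them have degree below a given bound. By (G1) and (G2), exactly one of them has the least degree. We call it the \emph{minimal relation} $\rho_F$ of $F$, and we write $\mu(F)=\deg\rho_F$.

Parts (1) and (2) of the next lemma are a form of Batyrev's theorem that a projective toric manifold has a primitive collection with sum zero \cite[Proposition~3.2]{Ba}; see also \cite{BC}. Part (3) corresponds to the description of the facet width of a Delzant polytope in \cite{AHN}. We include proofs in the form we need.

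\begin{lemma}\label{lem:minimal}
Let $F$ be feasible, $\rho=\rho_F$, and $Z=\{s\in F\mid\rho(s)=0\}$.
\begin{enumerate}
    \item We have $\rho(s)\le1$ for all $s\in S$.
    \item If $s\in S$ and $\rho(s)=1$, then $Z\cup\{s\}$ is feasible.
    \item If $r\in\Lambda^*$ is non-negative on $F$, then $\deg r\ge r(s)\mu(F)$ for all $s\in F$.
    \item If $r\in\Lambda^*\setminus\{\rho\}$ is non-negative on $Z$, and $r(s)=\rho(s)=1$ for some $s\in S$, then $\deg r>\deg\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that for every function $b\colon F\to\Z$ there are $u\in\Lambda^*$ and a minimal feasible set $T\subseteq F$ such that
\begin{equation}\label{eq:LP}
    u\le b\ \text{ on }F,\qquad u=b\ \text{ on }T.
\end{equation}
Indeed, minimize $\sum_s b(s)x_s$ over $\{x\in\R^F_{\ge0}\mid\sum_s x_s s=\omega\}$, which is non-empty and, by (G1), bounded. Linear programming duality gives a real functional $u$ with $u\le b$ on $F$ and with equality on the support of an optimal $x$. This support contains a minimal feasible set $T$, and $u$ is integral by (G3).

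(1), (2). Adding to $F$ all $s\in S$ with $\rho(s)>0$ changes neither $\rho$ nor $Z$, so we may assume that they belong to $F$. Since $\deg\rho>0$, the set $Z$ is not feasible. Choose a minimal $P\subseteq F\setminus Z$ such that $F\setminus P$ is not feasible, and apply \eqref{eq:LP} to the indicator function $b=1_P$. The set $T$ meets $P$, so $\deg u>0$. Then $\rho-u$ is non-negative on $F$ and has degree less than $\deg\rho$. Hence $\rho=u$, and so $\rho=1_P$ on $F$. This proves (1), and (2) follows from the minimality of $P$.

(3). Apply \eqref{eq:LP} to $b=-1_{\{s\}}$, and write $\omega=\sum_{t\in T}x_t t$ with $x_t>0$. The functional $-u$ is non-zero and non-negative on $F$. It cannot vanish on the basis $T$, so $s\in T$ and $x_s=\deg(-u)\ge\mu(F)$. Therefore $\deg r\ge r(s)x_s\ge r(s)\mu(F)$.

(4). The functional $r-\rho$ is non-zero and is non-negative on $Z\cup\{s\}$, which is feasible by (2).
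\end{proof}

Now let $X$ be a projective toric manifold whose sphere has no twins, and let $(\Lambda,S,\omega)$ be a Gale system of $X$. Put
\begin{equation}\label{eq:top}
    \alpha=\rho_S,\qquad A=\{s\in S\mid\alpha(s)=1\},\qquad H=\{x\in\Lambda\mid\alpha(x)=0\}.
\end{equation}
By Lemma~\ref{lem:minimal}(1), we have $S\setminus A\subset H$. The next lemma is the second use of the seed condition.

\begin{lemma}\label{lem:wall}
Suppose that $|A|>2^{\ell-2}$. For every non-zero $w\in H$ there is a cofacet $T$ with $w\notin\spa_\R(T\setminus A)$.
\end{lemma}
\begin{proof}
We may assume that $w$ is primitive. Each of $A$ and $A+w$ represents more than half of the $2^{\ell-1}$ classes of $\Lambda/2\Lambda$ on which $\alpha$ is odd. So $w\equiv a+a'\pmod{2\Lambda}$ for some $a,a'\in A$, and $a\ne a'$. There is a cofacet $T$ containing $a$ and $a'$. In the expansion of $w$ in the basis $T$, the coefficient of $a$ is odd, hence non-zero.
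\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Suppose that $m\ge\frac34 2^\ell$, so that Lemma~\ref{lem:notwins} applies. Let $w\in\Lambda$ be the pull-back of an ample class on the base of the fibration. It is non-zero, nef and not big. By (F2), there is a non-zero $r\in\Lambda^*$ which is non-negative on $S$ and satisfies $r(w)=0$. Take $\omega=\omega_0+tw$, where $\omega_0$ is a generic ample class and $t>r(\omega_0)$. With the notation \eqref{eq:top},
\[
    0\le t\,\alpha(w)\le\deg\alpha\le\deg r=r(\omega_0)<t,
\]
so $\alpha(w)=0$. For every cofacet $T$ we have $w\in\cone T$, and hence $w\in\cone(T\setminus A)$. Thus $|A|\le2^{\ell-2}$ by Lemma~\ref{lem:wall}. The elements of $S\setminus A$ represent distinct non-zero classes of $H/2H$, so
\[
    m\le2^{\ell-2}+2^{\ell-1}-1,
\]
a contradiction. Sharpness is shown in Example~\ref{ex:projective}.
\end{proof}

\section{Splittings and cubes}\label{sec:cubes}
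In this section, $(\Lambda,S,\omega)$ is a Gale system of rank $q+1$, and $\alpha\in\Lambda^*$ is \emph{any} functional with $\alpha(S)\subseteq\{0,1\}$. We define $A$ and $H$ from $\alpha$ as in \eqref{eq:top}, and we assume that
\begin{equation}\label{eq:dense}
    \text{the elements of $A$ are distinct modulo $2\Lambda$, and }|A|>\tfrac34\,2^q.
\end{equation}
A proper subspace of $\Lambda/2\Lambda$ contains at most half of the $2^q$ classes on which $\alpha$ is odd. So $A$ spans $\Lambda/2\Lambda$, and hence $\Lambda_\R$. Thus a functional is determined by its values on $A$.

\begin{definition}
A \emph{splitting} of $A$ is an element $y\in\Lambda^*$ with $y(A)=\{0,1\}$. The splittings come in \emph{complementary pairs} $\{y,\alpha-y\}$.
\end{definition}

We shall often use the following instance of the pigeonhole principle. A \emph{face} of the cube $\{0,1\}^q$ \emph{with directions} $I\subseteq[q]$ is obtained by fixing the coordinates outside $I$.
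\begin{equation}\label{eq:face}
\parbox{0.82\textwidth}{If a subset of $\{0,1\}^q$ misses fewer than $2^{q-t}$ points, then for each $I$ with $|I|\le t$ it contains a whole face with directions $I$.}
\end{equation}
On such a face, the maximum and the minimum of an affine function $c_0+\sum_k c_kx_k$ differ by $\sum_{k\in I}|c_k|$.

\begin{lemma}\label{lem:cube}
\begin{enumerate}
    \item If $y,y'$ are splittings and $y'\ne\alpha-y$, then $y(a)=y'(a)=1$ for some $a\in A$.
    \item Suppose that no non-zero element of $H$ is annihilated by all splittings. Then there are exactly $q$ complementary pairs. If $y_1,\dots,y_q$ represent them, then $\alpha,y_1,\dots,y_q$ is a $\Z$-basis of $\Lambda^*$, and $(y_1,\dots,y_q)$ identifies $A$ with a subset of $\{0,1\}^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). We may assume that $y'\ne y$. Then none of $y$, $y'$, $y+y'$ has constant parity on $A$. So $y$ and $y'$ are both odd on exactly a quarter of the classes on which $\alpha$ is odd. By \eqref{eq:dense}, one of these classes meets $A$.

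(2). Choose splittings $y_1,\dots,y_q$ whose restrictions to $H$ are linearly independent. They embed $A$ in $\{0,1\}^q$, and \eqref{eq:face} applies with $t=2$. In particular, $A$ contains an edge in every direction. The differences of the endpoints are vectors of $H$ dual to $y_1,\dots,y_q$. Hence the $y_k$ restrict to a $\Z$-basis of $H^*$, and $\alpha,y_1,\dots,y_q$ is a $\Z$-basis of $\Lambda^*$. If $y=c_0\alpha+\sum_k c_ky_k$ is a splitting, then \eqref{eq:face} gives $\sum_k|c_k|\le1$. So $y$ is $y_k$ or $\alpha-y_k$ for some $k$.
\end{proof}

The following proposition produces splittings. Here and below, spans are taken over $\R$.

\begin{proposition}\label{prop:splitting}
Let $w\in H$. Suppose that there is $U\subseteq S\setminus A$ such that $A\cup U$ is feasible and $w\notin\spa U$. Then $U$ can be chosen so that $\rho=\rho_{A\cup U}$ is a splitting with $0<\deg\rho<\frac12\deg\alpha$, and
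\[
    \rho(w)\ne0\qquad\text{or}\qquad\rho\ge0\text{ on }S.
\]
If $\alpha=\rho_S$, then the second alternative is impossible.
\end{proposition}
\begin{proof}
Call a set $U$ as in the hypothesis \emph{admissible}. Given one, take $r\in\Lambda^*$ which vanishes on $U$ and has $r(w)\ne0$. It is not constant on $A$, since it is not a multiple of $\alpha$. After subtracting a multiple of $\alpha$, its minimum on $A$ is $0$ and its maximum on $A$ is some $k\ge1$. Both $r$ and $k\alpha-r$ are non-negative on $A\cup U$ and take the value $k$ there. By Lemma~\ref{lem:minimal}(3),
\[
    k\deg\alpha=\deg r+\deg(k\alpha-r)\ge2k\,\mu(A\cup U).
\]
Equality would give $\alpha=2\rho_{A\cup U}$ by (G2), which is impossible because $\alpha$ takes the value $1$. So $\mu(A\cup U)<\frac12\deg\alpha$. By Lemma~\ref{lem:minimal}(1), the values of $\rho_{A\cup U}$ on $A$ lie in $\{0,1\}$. As it is neither $0$ nor $\alpha$, it is a splitting.

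Now choose an admissible $U$ for which $\mu(A\cup U)$ is largest, and let $\rho=\rho_{A\cup U}$. Suppose that $\rho(w)=0$ and that $\rho(e)<0$ for some $e\in S$. Then $e\notin A$. Put
\begin{equation}\label{eq:exchange}
    U'=\{s\in U\mid\rho(s)=0\}\cup\{e\}.
\end{equation}
The set $A\cup U'$ is feasible by Lemma~\ref{lem:minimal}(2). In any expression of $w$ as a linear combination of $U'$, the coefficient of $e$ would vanish, because $\rho(w)=0$. So $w\notin\spa U'$, and $U'$ is admissible.

Let $\rho'=\rho_{A\cup U'}$. We have $\rho'\ne\rho$ since $\rho'(e)\ge0$, and $\rho'\ne\alpha-\rho$ since both $\rho$ and $\rho'$ have degree less than $\frac12\deg\alpha$. By Lemma~\ref{lem:cube}(1) and Lemma~\ref{lem:minimal}(4), we get $\deg\rho'>\deg\rho$. This contradicts the choice of $U$. The last assertion follows from $\deg\rho<\deg\alpha$.
\end{proof}

\section{From one cube to two}\label{sec:main}
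We now prove the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a seed with $m$ vertices and Picard number $\ell\ge4$. If $K$ supports a projective toric manifold, then
\[
    m\le 2^\ell-2^{\ell-5}-1=\tfrac{31}{32}\,2^\ell-1.
\]
\end{theorem}

Throughout this section we suppose that $K$ is a counterexample, and we put $q=\ell-1$. Lemma~\ref{lem:notwins} applies. Fix a Gale system $(\Lambda,S,\omega)$ of the toric manifold. Then
\begin{equation}\label{eq:missing}
    \text{fewer than $2^{q-4}$ non-zero classes of $\Lambda/2\Lambda$ are not represented in $S$.}
\end{equation}
Define $\alpha$, $A$ and $H$ by \eqref{eq:top}, and scale $\omega$ so that $\deg\alpha=1$.

By \eqref{eq:missing} we have $|A|>2^q-2^{q-4}$. By Lemma~\ref{lem:wall}, Proposition~\ref{prop:splitting} applies to every non-zero $w\in H$, and so the hypothesis of Lemma~\ref{lem:cube}(2) holds. Applying the proposition to the coordinate vectors of the resulting cube, we find in the $k$th complementary pair a splitting $y_k$ which is a minimal relation and satisfies
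\begin{equation}\label{eq:half}
    0<\deg y_k<\tfrac12\qquad(1\le k\le q).
\end{equation}
We regard $A$ as a subset of $\{0,1\}^q$ by means of $y_1,\dots,y_q$. It satisfies \eqref{eq:face} with $t=4$. Let $Z_k=\{s\in S\mid y_k(s)=0\}$. By Lemma~\ref{lem:minimal}(2),
\begin{equation}\label{eq:Zk}
    Z_k\cup\{a\}\text{ is feasible for every $a\in A$ with $y_k(a)=1$.}
\end{equation}

\begin{lemma}\label{lem:three}
We have $y_k(s)\in\{-1,0,1\}$ for all $k$ and all $s\in S$.
\end{lemma}
\begin{proof}
The upper bound is Lemma~\ref{lem:minimal}(1). Suppose that $y_k(d)\le-2$ for some $d\in S$. The set $F=A\cup Z_k\cup\{d\}$ is feasible by \eqref{eq:Zk}. The functional $\alpha-y_k$ is non-negative on $F$, is at least $2$ at $d$, and has degree less than $1$. So $\mu(F)<\frac12$ by Lemma~\ref{lem:minimal}(3). Hence $\rho_F$ is a splitting of $A$, and \eqref{eq:half} shows that $\rho_F=y_i$ for some $i$. Since $y_i(d)\ge0$, we have $i\ne k$.

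Let $F'=\{s\in F\mid y_i(s)\ge y_k(s)\}$. It is obtained from $F$ by deleting the elements of $A$ with $(y_i,y_k)=(0,1)$. It contains $Z_k$ and an element of $A$ with $(y_i,y_k)=(1,1)$, so it is feasible. Moreover,
\[
    \mu(F')\le\deg(y_i-y_k)<\mu(F).
\]
Therefore $\rho'=\rho_{F'}$ is negative at one of the deleted elements, while its values on $F'$ lie in $\{0,1\}$. Write $\rho'=c_0\alpha+\sum_{j=1}^q c_jy_j$.

Suppose that $c_j\ne0$ for some $j\in[q]\setminus\{i,k\}$. For any $j'\in[q]\setminus\{j\}$, take a face in $A$ with directions $\{i,k,j,j'\}$. This face contains a square with directions $\{j,j'\}$ on which $y_i\ge y_k$. The square lies in $F'$, so $|c_j|+|c_{j'}|\le1$. Thus $c_j=\pm1$ and all $c_{j'}$ vanish, so $\rho'$ is $y_j$ or $\alpha-y_j$. These are non-negative on $A$, a contradiction.

Hence the value of $\rho'$ on $A$ depends only on $(y_i,y_k)$. Denote the four values by $v_{00},v_{10},v_{11},v_{01}$. The first three lie in $\{0,1\}$, and $v_{01}=v_{00}-v_{10}+v_{11}$ is negative. This forces $\rho'=y_i-y_k$. But then $\rho'(d)\ge2$, contrary to Lemma~\ref{lem:minimal}(1).
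\end{proof}

Next we construct the second cube. Let $S'=S\setminus A$, and put $\omega_a=\omega-a\in H_\R$ for $a\in A$. Then
\[
    \mathcal G_a=(H,S',\omega_a)
\]
is a Gale system. Indeed, a set $U\subseteq S'$ is feasible in $\mathcal G_a$ if and only if $U\cup\{a\}$ is feasible in the original system. Together with Lemma~\ref{lem:minimal}(2), this gives (G3). Condition (G2) follows from $r(\omega_a)=\deg(r-r(a)\alpha)$, and (G1) is inherited. In what follows, the word ``feasible'' and the symbols $\rho_F$, $\mu$, $\deg$ still refer to the original system.

Fix $a_0\in A$, and let $\beta\in H^*$ be the minimal relation of $S'$ in $\mathcal G_{a_0}$. Its values on $S'$ lie in $\{0,1\}$. Put
\[
    B=\{s\in S'\mid\beta(s)=1\},\qquad C=S'\setminus B,\qquad V=\{x\in H\mid\beta(x)=0\}.
\]
By \eqref{eq:missing}, we have $|B|>2^{q-1}-2^{q-4}=\frac78 2^{q-1}$. So Section~\ref{sec:cubes} applies to each $\mathcal G_a$, with $\beta,B,V$ in place of $\alpha,A,H$.

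The restrictions of $y_1,\dots,y_q$ to $H$, denoted by the same letters, form a basis of $H^*$. The \emph{length} of an element of $H^*$ is the number of its non-zero coefficients in this basis. By \eqref{eq:half},
\begin{equation}\label{eq:sign}
    y_k(\omega_a)=\deg y_k-y_k(a)\in
    \begin{cases}(0,1)&\text{if }y_k(a)=0,\\(-1,0)&\text{if }y_k(a)=1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:length}
If $f\in H^*$ is non-zero and non-negative on $S'$, then $f(\omega_a)>0$ for all $a\in A$, and $f$ has length at least $5$. In particular, this holds for $f=\beta$.
\end{lemma}
\begin{proof}
The first assertion holds because $\mathcal G_a$ is a Gale system. Suppose that $f=\sum_k c_ky_k$ has length at most $4$. By \eqref{eq:face}, there is $a\in A$ with $y_k(a)=1$ whenever $c_k>0$, and $y_k(a)=0$ whenever $c_k<0$. Then $f(\omega_a)<0$ by \eqref{eq:sign}, a contradiction.
\end{proof}

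Call a splitting of $B$ \emph{anchored} if it equals $\pm y_k$ for some $k$.

\begin{lemma}\label{lem:dichotomy}
For every non-zero $w\in V$, at least one of the following holds.
\begin{enumerate}[\upshape(i)]
    \item There is an anchored splitting $z$ of $B$ with $z(w)\ne0$.
    \item There is $U\subseteq C$ such that $w\notin\spa U$ and $\omega_a\in\cone(B\cup U)$ for all $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the sets $U\subseteq C$ such that $w\notin\spa U$ and $A\cup B\cup U$ is feasible. There is such a set: by \eqref{eq:Zk}, we can take $C\cap Z_k$ for any $k$ with $y_k(w)\ne0$. Choose $U$ among them with $\mu(A\cup B\cup U)$ largest, and let $\rho=\rho_{A\cup B\cup U}$. The values of $\rho$ on $A\cup B$ lie in $\{0,1\}$, so $\rho$ is either $\alpha$ or a splitting of $A$.

If $\rho=\alpha$, then (ii) holds by Lemma~\ref{lem:minimal}(2). Otherwise $\rho|_H=\pm y_k$ for some $k$. If $\rho(w)\ne0$, then $\rho|_H$ is neither $0$ nor $\beta$. So it is a splitting of $B$, and (i) holds.

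It remains to exclude the case where $\rho$ is a splitting of $A$ and $\rho(w)=0$. Here $\deg\rho<1=\mu(S)$ by \eqref{eq:half}, so $\rho(e)<0$ for some $e\in S$, and necessarily $e\in C$. Define $U'$ by \eqref{eq:exchange}. As before, $w\notin\spa U'$, the set $A\cup B\cup U'$ is feasible, and its minimal relation $\rho'$ differs from $\rho$. If $\rho'=\alpha-\rho$, then both $\rho$ and $-\rho$ are non-negative on $B$. This is impossible, since $B$ spans $H_\R$ and $\rho|_H\ne0$. Hence $\rho'$ is $\alpha$ or a splitting of $A$ other than $\alpha-\rho$. In either case $\rho(a)=\rho'(a)=1$ for some $a\in A$, by Lemma~\ref{lem:cube}(1). Now Lemma~\ref{lem:minimal}(4) gives $\deg\rho'>\deg\rho$, contrary to the choice of $U$.
\end{proof}

In case (ii), Proposition~\ref{prop:splitting} applied to $\mathcal G_{a_0}$ gives a splitting $z$ of $B$ with
\begin{equation}\label{eq:a0}
    z(w)\ne0,\qquad 0<z(\omega_{a_0})<\tfrac12\beta(\omega_{a_0}).
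\end{equation}
So in both cases some splitting of $B$ is non-zero at $w$. By Lemma~\ref{lem:cube}(2), there is a basis $\beta,z_1,\dots,z_{q-1}$ of $H^*$ such that the splittings of $B$ are exactly the $z_j$ and the $\beta-z_j$. We regard $B$ as a subset of $\{0,1\}^{q-1}$. It satisfies \eqref{eq:face} with $t=3$. For each splitting $z$ of $B$, let $w_z\in V$ be the corresponding coordinate vector. Thus $z$ and $\beta-z$ are the only splittings which do not vanish at $w_z$.

\begin{lemma}\label{lem:two}
No splitting of $B$ is of the form $\pm y_k\pm y_l$ with $k\ne l$.
\end{lemma}
\begin{proof}
Suppose that $z=\pm y_k\pm y_l$ is a splitting. It is not anchored. Neither is $\beta-z$, since $\beta$ has length at least $5$. Hence $w_z$ satisfies (ii) of Lemma~\ref{lem:dichotomy}.

Choose distinct $i,j\notin\{k,l\}$ such that $y_i$ and $y_j$ occur in $\beta$ with non-zero coefficients, and take a face in $A$ with directions $\{i,j,k,l\}$. By \eqref{eq:sign}, it contains a square with directions $\{i,j\}$ on which $z(\omega_a)<0$. On this square $\beta(\omega_a)$ is positive, and its extreme values differ by at least $2$. So there is $a\in A$ with
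\[
    z(\omega_a)<0\qquad\text{and}\qquad\beta(\omega_a)>2.
\]
Apply Proposition~\ref{prop:splitting} to $\mathcal G_a$ and $w_z$. It gives a splitting $z'$ of $B$ with
\begin{equation}\label{eq:zprime}
    0<z'(\omega_a)<\tfrac12\beta(\omega_a).
\end{equation}
Since $z(\omega_a)<0$, the splitting $z'$ is neither $z$ nor $\beta-z$. So $z'(w_z)=0$, and the proposition tells us that $z'\ge0$ on $S'$.

By the definition of $\beta$, it follows that $z'(\omega_{a_0})>\beta(\omega_{a_0})$. Then neither $z'$ nor $\beta-z'$ satisfies the inequalities in \eqref{eq:a0}. Hence $w_{z'}$ does not satisfy (ii), and so $z'$ or $\beta-z'$ is anchored. But $z'$ has length at least $5$ by Lemma~\ref{lem:length}. On the other hand, \eqref{eq:zprime} gives
\[
    (\beta-z')(\omega_a)>\tfrac12\beta(\omega_a)>1,
\]
so $\beta-z'$ is not anchored either, by \eqref{eq:sign}. This is a contradiction.
\end{proof}

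We can now compare the two cubes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:length}, two complementary splittings of $B$ cannot both be anchored. Hence there is a point $p\in H_\R$ with $\beta(p)=1$ such that, for every splitting $z$ of $B$,
\[
    z(p)=\begin{cases}
        0&\text{if $z$ is anchored},\\
        1&\text{if $\beta-z$ is anchored},\\
        1/2&\text{otherwise}.
    \end{cases}
\]
We claim that $y_k(p)=0$ for every $k$.

Write $y_k=c_0\beta+\sum_{j=1}^{q-1}c_jz_j$ in $H^*$, and put $c=\sum_{j=1}^{q-1}|c_j|$. By Lemma~\ref{lem:three}, the values of $y_k$ on $B$ lie in $\{-1,0,1\}$. So \eqref{eq:face} with $t=3$ gives $c\le2$. Also $c\ne0$, since $\beta$ does not have length $1$.

If $c=1$, then $y_k(B)$ is $\{0,1\}$ or $\{-1,0\}$. So one of $\pm y_k$ is an anchored splitting, and $y_k(p)=0$.

If $c=2$, then $y_k=z-z'+c'\beta$ for distinct splittings $z,z'$ and an integer $c'$. By Lemma~\ref{lem:cube}(1), applied to $z,\beta-z'$ and to $z',\beta-z$, the functional $z-z'$ takes both values $1$ and $-1$ on $B$. Hence $c'=0$, and
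\[
    y_k=z-z'=(\beta-z')-(\beta-z).
\]
Suppose that one of these four splittings is anchored, say equal to $\pm y_l$. Then $l\ne k$, because neither of $\pm y_k$ is a splitting of $B$. The other splitting in the same difference is then $\pm y_k\pm y_l$, contrary to Lemma~\ref{lem:two}. Therefore $z(p)=z'(p)=\frac12$, and again $y_k(p)=0$.

This proves the claim. Since $y_1,\dots,y_q$ is a basis of $H^*$, we get $p=0$, which contradicts $\beta(p)=1$.
\end{proof}

\section{Examples of large seeds}\label{sec:examples}
Our examples use a construction of Choi and Jang. Let $K$ be a sphere on $[m]$ without twins. Wedge it once at every vertex, and take the stellar subdivision at the face $\{1_1,2_1,\dots,m_1\}$. By \cite[Theorem~3.1]{CJ}, the resulting sphere $K^+$ again has no twins. It has $2m+1$ vertices, and its Picard number is one more than that of $K$.

Suppose that $K$ supports a toric manifold $X$. The wedged sphere supports the canonical extension of $X$ \cite{Ew,CP16}, in which every Gale vector is repeated twice. This extension has the same ample, nef and big classes as $X$. Blowing it up along an invariant copy of $X$, we obtain a toric manifold $X^+$ over $K^+$. If $X$ is projective and admits a fibration, then the same is true of $X^+$. If $X$ is not projective, then neither is $X^+$, since the exceptional divisor contains a copy of $X$.

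\begin{example}\label{ex:projective}
The pentagon has no twins and has Picard number $3$. It supports the blow-up of $\CP^1\times\CP^1$ at a fixed point, which maps onto $\CP^1$. Applying the construction $\ell-3$ times, we get a seed of Picard number $\ell$ with
\[
    6\cdot2^{\ell-3}-1=\tfrac34\,2^\ell-1
\]
vertices, supporting a projective toric manifold with a fibration. This completes the proof of Theorem~\ref{thm:fibration}.
\end{example}

\begin{example}\label{ex:nonprojective}
We construct a toric manifold of Picard number $4$ whose sphere has $12$ vertices and no twins. As in the classical examples of Hironaka and Oda (see \cite{Oda}), three blow-ups are put in a cyclic order. This seed necessarily occurs in the classification \cite{CJV25}, but we verify its properties directly.

Observe first that if $(\Lambda,S,\omega)$ is a Gale system, then so is
\[
    \bigl(\Lambda\oplus\Z,\ (S\times\{0,1\})\cup\{(0,-1)\},\ (\omega,\eps)\bigr)
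\]
for small generic $\eps>0$. Indeed, let $T$ be a minimal feasible set. It is a basis over $\R$, and its cone contains $(\omega,0)$ because $\eps$ is small. If $(0,-1)\in T$, then the other elements project to a $\Z$-basis of $\Lambda$. Otherwise $T$ consists of a $\Z$-basis of $\Lambda\times\{0\}$ and one vector with last coordinate $1$. In both cases $T$ is a $\Z$-basis, and the other conditions are immediate.

Apply this three times to $(\Z,\{1\},1)$. We get a Gale system in $\Z^4$ with $\omega=(1,\eps_1,\eps_2,\eps_3)$, where $1\gg\eps_1\gg\eps_2\gg\eps_3>0$. Let $t_0,\dots,t_3$ be the coordinates. Let $S$ consist of the following twelve vectors of this system: the seven vectors $(1,a_1,a_2,a_3)$ with $(a_1,a_2,a_3)\in\{0,1\}^3\setminus\{0\}$, written $a_1a_2a_3$, and
\begin{gather*}
    d_1=(0,-1,0,0),\qquad d_2=(0,0,-1,0),\qquad d_3=(0,0,0,-1),\\
    f=(0,-1,1,0),\qquad g=(0,0,-1,1).
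\end{gather*}
Put $P_k=\{s\in S\mid t_k(s)=1\}$ for $k=1,2,3$. The sets
\begin{equation}\label{eq:list1}
    \{011,d_2,d_3,u_1\},\qquad\{101,d_1,d_3,u_2\},\qquad\{110,d_1,d_2,u_3\}
\end{equation}
are feasible for all $u_k\in P_k$: in the expansion of $\omega$, the coefficient of $u_k$ is $\eps_k$ and the others are close to $1$. The sets
\begin{equation}\label{eq:list2}
    \{001,110,g,d_3\},\qquad\{100,011,d_1,d_3\}
\end{equation}
are also feasible, with respective coefficients
\[
    (1-\eps_1,\ \eps_1,\ \eps_1-\eps_2,\ 1-\eps_2-\eps_3),\qquad
    (1-\eps_2,\ \eps_2,\ 1-\eps_1-\eps_2,\ \eps_2-\eps_3).
\]
No vector lies in all these sets. So the normal fan of $\{x\in\R^S_{\ge0}\mid\sum_s x_s s=\omega\}$ is a complete non-singular fan in $\R^8$ with $12$ rays, and its cofacets are the minimal feasible subsets of $S$.

The relation $t_1-t_3$ equals $1$ on $P=\{100,110,d_3\}$, equals $-1$ on $N=\{001,011,d_1,f,g\}$, and vanishes on the other four vectors. For $x$ vanishing on $N$, the equation $\sum_s x_s s=\omega$ is equivalent to
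\begin{align*}
    \textstyle\sum_{s\in P}x_s&=\eps_1-\eps_3, & x_{101}+x_{111}&=\eps_3+x_{d_3},\\
    x_{010}&=1-\eps_1, & x_{d_2}&=x_{010}+x_{110}+x_{111}-\eps_2.
\end{align*}
Hence the cofacets disjoint from $N$ are exactly the sets
\begin{equation}\label{eq:flip}
    \{010,d_2,u,v\},\qquad v\in\{101,111\},
\end{equation}
with $u\in P$. In other words, the star of the face $N$ is $N\star\partial P\star\partial\{101,111\}$. We can therefore flip the circuit $P\cup N$ (see \cite[Section~4.4]{DRS}), replacing this star by $\partial N\star P\star\partial\{101,111\}$. The result is a complete fan with the same rays. Its new cofacets are the sets \eqref{eq:flip} with $u\in N$. They are $\Z$-bases, so the fan is non-singular. Let $K$ be its sphere. The cofacets \eqref{eq:list1} and \eqref{eq:list2} meet $N$, so they remain cofacets of $K$.

The set $N$ is a minimal non-face of $K$. So is each $P_k$: it meets the old cofacets because $t_k(\omega)>0$, it meets the new ones by inspection, and it is minimal by \eqref{eq:list1}. Membership in $P_1,P_2,P_3,N$ distinguishes all pairs of vertices except $\{d_2,d_3\}$ and $\{001,g\}$. These two pairs lie in cofacets listed in \eqref{eq:list1} and \eqref{eq:list2}. Thus $K$ has no twins. The fan is not projective: by (F2), an ample class would satisfy $t_1>t_2$ and $t_2>t_3$ because of \eqref{eq:list2}, and $t_3>t_1$ because of the new cofacets.

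Applying the construction of Choi and Jang $\ell-4$ times, we obtain for every $\ell\ge4$ a seed of Picard number $\ell$ with $\frac{13}{16}2^\ell-1$ vertices which supports a non-projective toric manifold.
\end{example}

The following parts of Problem~\ref{prob:CJ} remain open.

\begin{question}
Does the bound $m\le\frac34 2^\ell-1$ hold for every seed of Picard number $\ell\ge4$ which supports a projective toric manifold? Is there a constant $c<1$ such that $m\le c\,2^\ell$ for every seed of Picard number $\ell\ge4$ which supports a toric manifold?
\end{question}

\end{document}
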